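\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\RP{\mathbb{RP}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Free $(\Z_2)^r$-actions on products of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S17; secondary 57S25, 55R91, 20J06}

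\begin{abstract}
We construct free smooth actions of $(\Z_2)^r$ on products of $k$ real projective spaces with $r=n^4$ and $k=4n^3$, for every $n\geq 1$. Hence Cusick's formula for the free $2$-rank of symmetry of such a product, which gives at most $2k$, is false in general, and so is every bound linear in $k$. The formula is known to hold for actions which are trivial on mod $2$ cohomology, and for factors of equal dimension. The actions are obtained by cutting spheres with generic hyperplanes, by gluing along level sets which contain no fixed points, and by passing back and forth between the given $2$-torus and larger ones.
\end{abstract}

\maketitle

\section{Introduction}

Free actions of a $2$-torus $G=(\Z_2)^r$ on a product $X=\RP^{n_1}\times\dots\times\RP^{n_k}$ have been investigated in \cite{Cusick}, \cite{AdemYalcin}, \cite{Yalcin:2000} and \cite{Yalcin:RP}. Put $\mu(n)=0$ for $n$ even, $\mu(n)=1$ for $n\equiv 1$ and $\mu(n)=2$ for $n\equiv 3 \pmod 4$. Multiplication by complex numbers and quaternions gives a free action of rank $\mu(n_1)+\dots+\mu(n_k)$ on $X$. Cusick \cite{Cusick} conjectured that this rank is maximal for actions which are trivial on mod $2$ cohomology. Yal\c c\i n recently proved the following (see \cite{Yalcin:RP}, Thm.~2).

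\begin{theorem}\label{Y}
Let $G=(\Z_2)^r$ act freely and cellularly on a finite-dimensional CW-complex homotopy equivalent to $X$, and trivially on its mod $2$ cohomology. Then
\begin{equation}\label{formula}
r\leq \mu(n_1)+\dots+\mu(n_k).
\end{equation}
\end{theorem}

The \emph{free $2$-rank of symmetry} of $X$ is the largest rank of a $2$-torus acting freely on $X$, with no condition on cohomology. To determine it one has to know whether \eqref{formula} holds for all free actions. The conjecture is also quoted in this stronger form, see e.g.\ the introduction of \cite{Singh}. Adem and Yal\c c\i n \cite{AdemYalcin} proved the stronger form for $n_1=\dots=n_k$, and the general case has remained open. For products of $k$ spheres the corresponding bound $r\leq k$ is now known without any hypothesis, by the work of VandeBogert \cite{VandeBogert}. For $X$ his theorem gives $2^r\leq\prod(n_i+1)$.

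Here we show that the stronger form is false, and that no multiple of $k$ can replace the right-hand side of \eqref{formula} (see Cor.~\ref{main} and Example~\ref{small}).

\begin{theorem}\label{intro}
For every $n\geq 1$ the group $(\Z_2)^{n^4}$ acts freely and smoothly on a product of $4n^3$ real projective spaces. Moreover, $(\Z_2)^{97}$ acts freely and smoothly on a product of $48$ real projective spaces.
\end{theorem}

If $\rho(k)$ denotes the largest rank of a $2$-torus acting freely and smoothly on some product of $k$ real projective spaces, we obtain (see Cor.~\ref{bounds})
\[
\bigl\lfloor (k/4)^{1/3}\bigr\rfloor^{4}\ \leq\ \rho(k)\ \leq\ 2k+\lfloor k^2/4\rfloor .
\]
We do not determine the exact order of growth. Our actions are non-trivial on the fundamental group, so they do not contradict Cusick's conjecture in its original form.

One gluing step comes from Puppe's paper \cite{Puppe}, which deals with a different question, namely syzygies in equivariant cohomology. There, $G$-manifolds are cut out of products of spheres by generic hyperplanes. They are analysed by enlarging $G$ by an involution which changes signs of coordinates, and by splitting a manifold into two simple halves along a level set without fixed points. We apply the last of these three devices to equivariant vector bundles instead of cohomology, and two of our other steps resemble the first two. Hyperplane sections lower the rank of the isotropy groups (Lemma~\ref{cut}). Gluing along a level set allows us to prescribe independently the sign with which each element acts over its fixed point set (Lemma~\ref{signs}). The additional involutions record these signs, and quadratic forms on the enlarged group then remove the fixed points (Proposition~\ref{convert}). Other sources of the construction are listed in Remark~\ref{sources}. For general facts on transformation groups we refer to \cite{Bredon}, and for vector bundles to \cite{Husemoller}, \cite{Karoubi}.

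\section{Basic definitions and auxiliary results}

Manifolds are closed, and manifolds, actions and bundles are smooth. Vector bundles are real, have constant positive rank and carry invariant metrics. We write $N\xi$ for the sum of $N$ copies of $\xi$, and $S(\xi)$, $P(\xi)$ for the sphere bundle and the projective bundle. An equivariant bundle is called \emph{stably trivial} if its underlying non-equivariant bundle is stably trivial. We regard $2$-tori as $\F_2$-vector spaces and write them additively.

\begin{lemma}\label{multiple}
Let a finite group $L$ act freely on a manifold $M$, not necessarily connected, and let $\xi$ be a stably trivial $L$-vector bundle over $M$. Then there is an $N_0\geq 1$ such that the bundle $N\xi/L$ over $M/L$ is trivial for all positive multiples $N$ of $N_0$.
\end{lemma}

\begin{proof}
Put $\eta=\xi/L$. The map $H^*(M/L;\Q)\to H^*(M;\Q)$ is injective, so the Pontryagin character of $[\eta]-\rk\eta\in KO(M/L)$ vanishes. The Pontryagin character is an isomorphism $KO(M/L)\otimes\Q\cong\bigoplus_i H^{4i}(M/L;\Q)$. Hence $[\eta]-\rk\eta$ has finite order. Finally, a stably trivial bundle whose rank exceeds the dimension of the base is trivial.
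\end{proof}

Let a $2$-torus $H$ act on $M$, and let $\xi$ be an $H_0$-vector bundle over $M$ for a subgroup $H_0\subset H$. Choose a complement $C$ of $H_0$ and set
\begin{equation}\label{ind}
\Ind\xi:=\bigoplus_{c\in C}c^*\xi,\qquad\text{so that}\qquad (\Ind\xi)_x=\bigoplus_{c\in C}\xi_{cx}.
\end{equation}
Since $H$ is abelian, $H_0$ acts on each summand, while $C$ permutes the summands. Thus $\Ind\xi$ is an $H$-vector bundle. It is stably trivial if $\xi$ is.

From now on we fix a $2$-torus $G$ of rank $r$. An \emph{admissible pair of length $k$} is a pair $(M,W)$, consisting of a $2$-torus $W$ and a $(G\times W)$-manifold $M$, such that $W$ acts freely and $M/W$ is diffeomorphic to a product of $k$ real projective spaces of dimensions $\equiv 3\pmod 4$. A point, with $W=0$, is an admissible pair of length $0$.

The group $G$ acts on $M/W$. An element $g\in G$ has a fixed point there if and only if some $(g,w)$ has a fixed point in $M$. In particular,
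\begin{equation}\label{free}
G\text{ acts freely on }M/W\iff G\times W\text{ acts freely on }M .
\end{equation}
We say that $(M',W')$ \emph{lies over} $(M,W)$ if there is a $G$-map $M'/W'\to M/W$.

All our manifolds are obtained by iterating the following two operations.

\begin{proposition}\label{steps}
Let $(M,W)$ be an admissible pair of length $k$, and put $H=G\times W$.

(1) Let $\xi$ be a stably trivial $H$-vector bundle over $M$, and let an additional factor $\F_2$ act on its fibres by $\pm1$. Then for a suitable $N$ the pair $(S(N\xi),W\times\F_2)$ is admissible of length $k+1$ and lies over $(M,W)$.

(2) Let $Q\colon H\to\F_2$ be a quadratic form which vanishes on $W$. Then there is an $H$-action on some $\RP^n$ such that $(M\times\RP^n,W)$ is admissible of length $k+1$ and lies over $(M,W)$, and such that $Q(h)=0$ for every $h\in H$ with a fixed point in $\RP^n$.
\end{proposition}

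\begin{proof}
Part (1): The group $W\times\F_2$ acts freely on $S(N\xi)$, and the quotient is $P(N\xi/W)$. By Lemma~\ref{multiple} we can choose $N$ divisible by $4$ such that $N\xi/W$ is trivial. Then the quotient is diffeomorphic to $M/W\times\RP^{N\rk\xi-1}$.

Part (2): Extend a basis of $W$ to a basis $e_1,e_2,\dots$ of $H$. Define a bilinear form $\beta$ on $H$ by $\beta(e_i,e_i)=Q(e_i)$ and, for $i<j$,
\[
\beta(e_i,e_j)=Q(e_i+e_j)+Q(e_i)+Q(e_j),\qquad \beta(e_j,e_i)=0 .
\]
Then $\beta(h,h)=Q(h)$ for all $h$, and $\beta$ vanishes on $W\times W$. Let $V$ be the Euclidean space with orthonormal basis $\{v_u;\ u\in H\}$, and put $T_hv_u=(-1)^{\beta(h,u)}v_{h+u}$. One has
\begin{equation}\label{cocycle}
T_hT_{h'}=(-1)^{\beta(h,h')}T_{h+h'},\qquad\text{in particular}\qquad T_h^2=(-1)^{Q(h)} .
\end{equation}
So $H$ acts on $\RP^n:=P(NV)$ for every $N$. If $Q(h)=1$, then $T_h$ has no real eigenvalue, and $h$ has no fixed point.

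By \eqref{cocycle} the operators $T_w$, $w\in W$, form a linear representation of $W$. Hence $(M\times\RP^n)/W$ is the projective bundle of $(M\times NV)/W$. By Lemma~\ref{multiple} this vector bundle is trivial for a suitable $N$ divisible by $4$.
\end{proof}

\begin{remark}
The product decompositions in Proposition~\ref{steps} are not $G$-equivariant. In part (2), $T_g$ and $T_w$ anticommute whenever $Q(g,w)\neq Q(g,0)$. In this case $g$ acts non-trivially on the fundamental group of the new product. This is how our actions escape Theorem~\ref{Y}.
\end{remark}

\section{The manifolds}

The construction has three stages. First we let $G$ act on a product of projective spaces with isotropy groups of rank at most $\ell$. Then we add $\ell$ spheres, after which $G$ acts freely. Dividing these spheres by their antipodal involutions creates new fixed points. In the third stage we remove them in $\ell$ rounds, each of which needs only about $2\sqrt r$ further projective spaces.

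\begin{remark}\label{sources}
The first two stages, and one ingredient of the third, have close predecessors.
\begin{enumerate}
\item The operators \eqref{cocycle} are the usual representations of groups of extra-special type, cf.\ \cite{Quillen}. The counting argument in Lemma~\ref{count} is Ol'shanskii's \cite{Olshanskii}, who applied it to alternating forms.
\item Lowering the rank of isotropy groups by spherical fibrations goes back to Adem and Smith \cite{AdemSmith}. \"Unl\"u and Yal\c c\i n \cite{UnluYalcin} showed that a smooth action with elementary abelian isotropy groups of rank at most $\ell$ can be made free by adding $\ell$ spheres. We give a direct proof of the version needed here. It uses Stiefel manifolds of representations, which occur in this context in \cite{AdemDavisUnlu}.
\item The bundle in Lemma~\ref{signs} is an equivariant form of the clutching construction with Clifford modules of \cite{ABS}.
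\end{enumerate}
The new step is Proposition~\ref{convert}.
\end{remark}

We begin with the hyperplane sections.

\begin{lemma}\label{cut}
Let $1\leq j\leq r$, and let $M$ be a $G$-manifold whose isotropy groups have rank at most $j$. Then there is a stably trivial $G$-vector bundle $\xi$ over $M$ such that $(\xi_x)^{G_x}=0$ whenever $G_x$ has rank $j$.
\end{lemma}

\begin{proof}
Let $V=N\,\R[G]$ be a multiple of the regular representation, and put $m=N2^{r-j}$. For a subgroup $K\subset G$ one has $\dim V^K=N2^{r-\rk K}$. Let $\St_m(V)\subset V^m$ be the open $G$-invariant set of linearly independent $m$-tuples. Its $K$-fixed point set is $\St_m(V^K)$. We claim that for a suitable $N$ there is a smooth $G$-map
\[
s=(s_1,\dots,s_m)\colon M\to\St_m(V).
\]

The sets $M^K$ with $\rk K=j$ are pairwise disjoint closed $G$-invariant submanifolds, and $G/K$ acts freely on $M^K$. By Lemma~\ref{multiple} we can choose $N>\dim M$ such that the bundles $(M^K\times V^K)/(G/K)$ are trivial for all these $K$. They have rank $m$. Trivializations therefore define $s$ on the union $F$ of the sets $M^K$.

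By \cite{Illman}, $M$ is a finite $G$-CW complex, and $F$ is a subcomplex. A cell $G/K\times D^i$ outside $F$ has $\rk K<j$, so $\dim V^K\geq 2m$ and $\St_m(V^K)$ is $(m-1)$-connected. Since $i\leq\dim M<m$, the map $s$ extends equivariantly over $M$. Approximating $s$ by a smooth map into $V^m$ and averaging over $G$ proves the claim, because $\St_m(V)$ is open.

Now intersect $V$ with the $m$ hyperplanes given by $s$:
\[
\xi_x:=\{v\in V;\ \langle v,s_i(x)\rangle=0\text{ for }i=1,\dots,m\}.
\]
This is a $G$-vector bundle of rank $\dim V-m>0$. Its sum with the trivial bundle spanned by the $s_i$ is $M\times V$, so it is stably trivial. If $K=G_x$ has rank $j$, then $s_1(x),\dots,s_m(x)$ lie in $V^K$ and hence form a basis of $V^K$. Therefore $(\xi_x)^K=0$.
\end{proof}

\begin{corollary}\label{lower}
Let $(M,W)$ be an admissible pair of length $k$ such that the isotropy groups of the subgroup $G=G\times 0$ on $M$ have rank at most $j$, where $1\leq j\leq r$. Then there is an admissible pair $(M',W\times\F_2)$ of length $k+1$, lying over $(M,W)$, such that the isotropy groups of $G$ on $M'$ have rank at most $j-1$.
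\end{corollary}

\begin{proof}
Take $\xi$ from Lemma~\ref{cut}, induce it from $G$ to $G\times W$, and let $M'=S(N\Ind\xi)$ as in Proposition~\ref{steps}(1). Suppose that a subgroup $K\subset G$ of rank $j$ fixes a point of $M'$ above $x\in M$. Then $K=G_x=G_{wx}$ for all $w\in W$. By \eqref{ind} the fibre $(\Ind\xi)_x$ has no non-zero $K$-fixed vector, which is a contradiction.
\end{proof}

In the next lemma a manifold is split into two halves $\{f\geq0\}$ and $\{f\leq 0\}$ along a level set without fixed points. The trivial representation is used on one half and a sign representation on the other. Clifford multiplication performs the gluing and keeps the underlying bundle trivial.

\begin{lemma}\label{signs}
Let a $2$-torus $H_1$ act on a manifold $M$, and assume that a subgroup $H_0$ of index $2$ acts freely. Let $\Sigma$ be the set of all $h\in H_1\setminus\{0\}$ with $M^h\neq\emptyset$, and let $\epsilon\colon\Sigma\to\{\pm1\}$ be an arbitrary function. Then there is a stably trivial $H_1$-vector bundle $\xi$ over $M$ such that each $h\in\Sigma$ acts on $\xi|_{M^h}$ as the scalar $\epsilon(h)$.
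\end{lemma}

\begin{proof}
The quotient $Y=M/H_0$ is a manifold with an involution $\tau$, the generator of $H_1/H_0$. The isotropy groups of $H_1$ meet $H_0$ trivially, so they have order at most $2$. Hence the closed invariant sets $M^h$, $h\in\Sigma$, are pairwise disjoint. Their images in $Y$ are again disjoint, and their union is $Y^\tau$. Choose a smooth $\tau$-invariant function $f\colon Y\to\R$ which is equal to $\epsilon(h)$ on the image of $M^h$.

Let $\iota\colon Y\to\R^d$ be an embedding and put $\nu(y)=\iota(y)-\iota(\tau y)$. Then $\nu(\tau y)=-\nu(y)$, and $\nu$ vanishes exactly on $Y^\tau$. So $(f,\nu)$ has no zero, and we can define
\[
u=(u_0,u_1,\dots,u_d):=\frac{(f,\nu)}{|(f,\nu)|}\colon\ Y\to S^d .
\]
Choose orthogonal matrices $c_0,\dots,c_d$ of some size $D$ with $c_i^2=1$ and $c_ic_j=-c_jc_i$ for $i\neq j$. Put
\[
c(y)=\sum_{i=0}^d u_i(y)c_i,\qquad J(y)=c_0\,c(y).
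\]
The matrices $c(y)$ and $J(y)$ are orthogonal. One has $c(y)^2=1$ and $c(\tau y)=c_0c(y)c_0$, and therefore
\[
J(\tau y)J(y)=c(y)c_0\cdot c_0c(y)=1 .
\]
Thus $(y,v)\mapsto(\tau y,J(y)v)$ is a linear involution of the trivial bundle $Y\times\R^D$. On the image of $M^h$ one has $u=(\epsilon(h),0,\dots,0)$, so $J=\epsilon(h)$ there. The pull-back of this bundle to $M$ has the required properties.
\end{proof}

In the following, a map $\Phi\colon G\times\F_2^b\to\F_2^a$ is called a \emph{test map} if its coordinates are quadratic forms and $\Phi(0,z)=0$ for all $z$. It \emph{detects} $g\in G$ if $\Phi(g,z)\neq0$ for at least one $z\in\F_2^b$. For instance, the evaluation map on $G=\Hom(\F_2^b,\F_2^a)$ detects every $g\neq0$. The point of the next result is that $z$ is allowed to depend on $g$ in an arbitrary way.

\begin{proposition}\label{convert}
Let $(M,W)$ be an admissible pair of length $k$. Assume that a subgroup $H_0$ of index $2^j$ in $G\times W$, $j\geq1$, acts freely on $M$. Let $\Phi\colon G\times\F_2^b\to\F_2^a$ be a test map which detects every $g\neq0$ having a fixed point in $M/W$. Then there is an admissible pair $(M',W')$ of length $k+a+b$, lying over $(M,W)$, such that a subgroup of index $2^{j-1}$ in $G\times W'$ acts freely on $M'$.
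\end{proposition}

\begin{proof}
Choose a subgroup $H_1\subset G\times W$ which contains $H_0$ with index $2$, and define $\Sigma$ as in Lemma~\ref{signs}. Let $h=(g,w)\in\Sigma$. Then $g\neq0$, because $W$ acts freely, and $g$ has a fixed point in $M/W$. So we can choose
\begin{equation}\label{choice}
z(h)=(z_1(h),\dots,z_b(h))\in\F_2^b\qquad\text{with}\qquad\Phi(g,z(h))\neq0 .
\end{equation}

For $i=1,\dots,b$ apply Lemma~\ref{signs} to the function $\epsilon(h)=(-1)^{z_i(h)}$, and induce the resulting bundle from $H_1$ to $G\times W$. This gives stably trivial $(G\times W)$-bundles $\eta_1,\dots,\eta_b$. Each $M^h$ is invariant under $G\times W$. Hence, by \eqref{ind}, an element $h\in\Sigma$ acts on $\eta_i|_{M^h}$ as the scalar $(-1)^{z_i(h)}$.

We apply Proposition~\ref{steps}(1) successively to the pull-backs of $\eta_1,\dots,\eta_b$. The result is an admissible pair $(M'',W')$ of length $k+b$, where $W'=W\times\F_2^b$ and
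\[
M''=S(N_1\eta_1)\times_M\dots\times_M S(N_b\eta_b).
\]
An element $(h,z)$, with $h\in G\times W$ and $z\in\F_2^b$, acts by
\begin{equation}\label{action}
(h,z)\cdot(x,v_1,\dots,v_b)=\bigl(hx,(-1)^{z_1}hv_1,\dots,(-1)^{z_b}hv_b\bigr).
\end{equation}

The coordinates of $(g,w,z)\mapsto\Phi(g,z)$ are quadratic forms on $G\times W'$ which vanish on $W'$. Applying Proposition~\ref{steps}(2) to each of them, we get an admissible pair $(M',W')$ of length $k+a+b$. Here $M'$ is the product of $M''$ with $a$ projective spaces. Every $(g,w,z)$ with a fixed point in $M'$ satisfies
\begin{equation}\label{vanish}
\Phi(g,z)=0 .
\end{equation}

We show that $H_1\times\F_2^b$ acts freely on $M'$. Suppose that a non-zero element $(h,z)$ of this group, $h=(g,w)$, has a fixed point. Since $\F_2^b$ acts freely on $M''$, we have $h\neq0$. As $h$ fixes a point of $M$, it belongs to $\Sigma$. Now \eqref{action} forces $z=z(h)$, and \eqref{vanish} contradicts \eqref{choice}.

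The index of $H_1\times\F_2^b$ in $G\times W'$ is $2^{j-1}$, as required.
\end{proof}

Putting the three stages together, we reduce the construction of free actions to a question about quadratic forms.

\begin{theorem}\label{criterion}
Let $1\leq\ell\leq r$. Let $Q_1,\dots,Q_c$ be quadratic forms on $G$, and let $\Phi\colon G\times\F_2^b\to\F_2^a$ be a test map. Assume that
\begin{enumerate}
\item there is no subgroup of $G$ of rank $\ell+1$ on which all $Q_i$ vanish;
\item $\Phi$ detects every non-zero common zero of the $Q_i$.
\end{enumerate}
Then $G$ acts freely and smoothly on a product of
\[
k=c+\ell(1+a+b)
\]
real projective spaces of dimensions $\equiv3\pmod 4$.
\end{theorem}

\begin{proof}
Start with a point and apply Proposition~\ref{steps}(2) to $Q_1,\dots,Q_c$. This gives an admissible pair $(B,0)$ of length $c$, such that every element of $G$ with a fixed point in $B$ is a common zero of the $Q_i$. By (1) the isotropy groups of $B$ have rank at most $\ell$.

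Next apply Cor.~\ref{lower} for $j=\ell,\ell-1,\dots,1$. We obtain an admissible pair $(M,\F_2^\ell)$ of length $c+\ell$ such that $G$ acts freely on $M$. The index of $G$ in $G\times\F_2^\ell$ is $2^\ell$.

If a pair lies over $(B,0)$ and $g\neq0$ has a fixed point in its quotient, then $g$ has a fixed point in $B$. By (2) it is detected by $\Phi$. We can therefore apply Proposition~\ref{convert} for $j=\ell,\ell-1,\dots,1$, always with the same $\Phi$. The final pair $(M',W')$ has length $c+\ell+\ell(a+b)$, and the whole group $G\times W'$ acts freely on $M'$. By \eqref{free}, $G$ acts freely on $M'/W'$.
\end{proof}

\begin{lemma}\label{count}
If $c(\ell+2)\geq2r$, then there are $c$ quadratic forms on $G$ which satisfy condition (1) of Theorem~\ref{criterion}.
\end{lemma}

\begin{proof}
Put $s=\ell+1$ and choose the forms independently and uniformly at random. The quadratic forms on a subgroup of rank $s$ form a space of dimension $s(s+1)/2$, and restriction from $G$ onto this space is surjective. So all $c$ forms vanish on a given subgroup of rank $s$ with probability $2^{-cs(s+1)/2}\leq2^{-sr}$. The number of such subgroups is smaller than $2^{sr}$.
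\end{proof}

\begin{corollary}\label{main}
For every $n\geq1$ the group $(\Z_2)^{n^4}$ acts freely and smoothly on a product of $4n^3$ real projective spaces.
\end{corollary}

\begin{proof}
Put $a=b=n^2$, let $G=\Hom(\F_2^b,\F_2^a)$, and let $\Phi(g,z)=g(z)$. Then $r=n^4$, and $\Phi$ detects every $g\neq0$. Take $\ell=n$ and $c=2n^3-n$. One has
\[
c(\ell+2)-2r=4n^3-n^2-2n>0 ,
\]
so Lemma~\ref{count} applies. Theorem~\ref{criterion} gives $k=2n^3-n+n(1+2n^2)=4n^3$.
\end{proof}

In these examples $r/k=n/4$. So \eqref{formula} fails for $n\geq9$, and $r/k$ is unbounded. In the other direction, the rank is still bounded in terms of $k$ alone.

\begin{corollary}\label{bounds}
For all $k\geq1$ one has $\lfloor(k/4)^{1/3}\rfloor^4\leq\rho(k)\leq2k+\lfloor k^2/4\rfloor$.
\end{corollary}

\begin{proof}
Adding a factor with trivial action shows that $\rho$ is non-decreasing. The lower bound therefore follows from Cor.~\ref{main}.

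Let $G$ act freely and smoothly on a product $X$ of $k$ real projective spaces, and let $G_0$ be the kernel of the action on $H^1(X;\F_2)\cong\F_2^k$. The algebra $H^*(X;\F_2)$ is generated in degree $1$. Hence $\rk G_0\leq2k$ by Theorem~\ref{Y}.

The group $G/G_0$ generates a commutative algebra of $k\times k$ matrices over $\F_2$. By the theorem of Schur and Jacobson \cite{Jacobson}, such an algebra has dimension at most $\lfloor k^2/4\rfloor+1$. The matrices $g-1$ are nilpotent, so they lie in its nilradical, which has dimension at most $\lfloor k^2/4\rfloor$. Thus $\rk(G/G_0)\leq\lfloor k^2/4\rfloor$.
\end{proof}

A more careful choice of the quadratic forms gives a much smaller counterexample.

\begin{example}\label{small}
Call a quadratic form on a plane over $\F_2$ \emph{hyperbolic} if it is non-zero at exactly one point. Three of the eight forms on a plane are hyperbolic. The number of planes in $\F_2^{15}$ is
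\[
(2^{15}-1)(2^{15}-2)/6<2\cdot10^8<(8/5)^{41}.
\]
Arguing as in Lemma~\ref{count}, we find quadratic forms $q_1,\dots,q_{41}$ on $\F_2^{15}$ such that on each plane at least one of them is hyperbolic.

Let $G=\F_2^{15}\times(\F_2^2)^{41}$, so that $r=97$, and write its elements as $(x,y_1,\dots,y_{41})$. Let $\theta(s,t)=s^2+st+t^2$, which vanishes only at the origin of $\F_2^2$. Put
\[
Q_i=q_i(x)+\theta(y_i),\qquad i=1,\dots,41 .
\]
A common zero of the $Q_i$ with $x=0$ is trivial.

Suppose that all $Q_i$ vanish on a subgroup $K$ of rank $2$. Then $x$ maps $K$ isomorphically onto a plane. So for some $i$ the function $q_i(x)=\theta(y_i)$ is non-zero at exactly one point of $K$. But $\theta(y_i)$ is non-zero at $0$, $2$ or $3$ points, according as the linear map $y_i\colon K\to\F_2^2$ has rank $0$, $1$ or $2$. Hence condition (1) of Theorem~\ref{criterion} holds with $\ell=1$.

Now take $a=5$, $b=1$, and let $\Phi$ have the coordinates
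\[
\Phi_i=\theta(x_{3i-2},x_{3i-1})+x_{3i}\,z,\qquad i=1,\dots,5 .
\]
If one of the pairs $(x_{3i-2},x_{3i-1})$ is non-zero, then $\Phi\neq0$ for $z=0$. If all these pairs vanish and $x\neq0$, then $\Phi\neq0$ for $z=1$. So condition (2) holds as well.

Theorem~\ref{criterion} gives a free smooth action of $(\Z_2)^{97}$ on a product of $41+7=48$ real projective spaces. The right-hand side of \eqref{formula} is $96$. This completes the proof of Theorem~\ref{intro}.
\end{example}

\begin{remark}
(1) The dimensions of our projective spaces are large, since each bundle has to be made trivial over the product constructed before it. In a counterexample they cannot all be equal, by \cite{AdemYalcin}. We do not know the smallest $k$ for which \eqref{formula} fails.

(2) The manifold $M$ obtained in the second stage of the proof of Theorem~\ref{criterion} is a product of $c$ projective spaces and $\ell$ spheres, and by Lemma~\ref{count} one can take $r=\lfloor c(\ell+2)/2\rfloor$. So if spheres are admitted as factors, the rank can grow quadratically in the number of factors. This can also be deduced from \cite{UnluYalcin}. The exponent drops from $2$ to $4/3$ because each sphere is traded for about $2\sqrt r$ projective spaces.

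(3) Proposition~\ref{convert} depends on the fact that in a central extension of a $2$-torus by $\Z_2$ the squaring map can be any quadratic form. For an odd prime $p$ the corresponding $p$-th power map is linear. Our construction therefore does not decide Allday's conjecture \cite{Allday} that $r\leq k$ for free $(\Z_p)^r$-actions on products of $k$ lens spaces with fundamental group $\Z_p$.
\end{remark}

\end{document}
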